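\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\def\th{\theta}
\def\dt{\partial_\tau}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cA{\mathcal A}
\def\vm{v_{\rm max}}

\begin{document}

\title{Alignment of the aether: exact threshold and stability without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einstein-aether theory contains a dynamical preferred frame. Phase portraits of Bianchi type I cosmologies have indicated that a positive cosmological constant aligns this frame with the expansion if the initial boost is at most of order unity. Here we prove an explicit alignment criterion and then remove the assumption of homogeneity. If the spin-0 speed $v_0$ is at least the spin-2 speed, an aether released from rest aligns from every boost angle with $v_0\tanh|\th|<1$, however large the shear, provided the volume and the transverse area are growing. This bound on the angle is sharp. For all couplings with stable, positive energy modes and a de Sitter solution, alignment from below the critical angles survives arbitrary small perturbations of the initial data, with no symmetry imposed. The aether gradient and the curvature approach their de Sitter values as $e^{-2H\tau}$. The proof uses a symmetric hyperbolic form of the field equations that is valid for all these couplings.
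\end{abstract}

\maketitle

\section{Introduction}

Tests of gravitational Lorentz violation are interpreted on the premise that the preferred frame moves slowly relative to the cosmic matter. If that frame is dynamical, the premise ought to follow from the field equations, perhaps through an early period of accelerated expansion. One then wants to know how large a misalignment the expansion can remove, and whether it can do so in a universe that is not homogeneous to begin with.

We study this in Einstein-aether theory~\cite{JM01,status}, where the frame is a unit timelike vector field $u^\mu$ coupled to gravity. Our homogeneous solutions are hypersurface orthogonal, so they also solve the low energy equations of nonprojectable Ho\v{r}ava gravity~\cite{J10}.

Linear perturbations of the aether decay in de Sitter space~\cite{Lim,KS,LMB,AFG}. The nonlinear problem was taken up by Carruthers and Jacobson (CJ)~\cite{CJ}, for Bianchi type I metrics with the aether boosted along a principal axis. They identified critical boost angles at which the equations degenerate. From phase portraits with the two shear momenta set to zero, they concluded that the aether aligns when the angle and its rate of change are below roughly unity, and they found numerical signs of singularities otherwise. They left open the effect of inhomogeneity. The later work known to us treats further symmetric models~\cite{ACS,AHC,PL,RPTC} or linear perturbations~\cite{SB}.

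The no-hair and stability theorems of general relativity~\cite{Wald,Friedrich,Ringstrom} do not cover this problem, since the aether violates the energy conditions and changes the principal part of the equations. Even the local Cauchy problem is nontrivial. Sarbach, Barausse and Preciado-L\'opez~\cite{SBP} found a frame formulation that is strongly hyperbolic under certain conditions on the mode speeds. They made it symmetric hyperbolic when the spin-2 speed is unity and the other two speeds are close to unity.

In this paper we first extend symmetric hyperbolicity to the whole range of couplings (\ref{range}) below. We then prove an alignment criterion for the CJ system with both shear momenta present. It yields the exact threshold for an aether released from rest, and we complement it with a proof of singularity formation. Finally, we prove that the aligning solutions that stay below the critical angles, de Sitter space among them, are nonlinearly stable without any symmetry.

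\section{Einstein-aether cosmology}

We use signature $(-{+}{+}{+})$ and write $\nabla_\mu u_\nu=-u_\mu A_\nu+S_{\mu\nu}+\omega_{\mu\nu}$, with $S$ symmetric, $\omega$ antisymmetric, and $A,S,\omega$ orthogonal to $u$. The trace of $S$ is $K$ and its tracefree part is $\sigma$. The twist vector $B$ is defined by $2\omega_{ij}=\epsilon_{ijk}B_k$. In terms of the usual couplings $c_1,\dots,c_4$, put
\begin{equation}
a=c_1+c_4,\qquad b=c_1+c_3,\qquad c=c_2,\qquad \beta=c_1-\tfrac12(c_1^2-c_3^2).
\end{equation}
The vacuum Lagrangian is
\begin{equation}\label{L}
L=R-2\Lambda-bS_{\mu\nu}S^{\mu\nu}-cK^2+aA^2-(c_1-c_3)\omega_{\mu\nu}\omega^{\mu\nu},
\end{equation}
and the speeds of the spin-2, spin-1 and spin-0 modes are given by~\cite{JM04}
\begin{equation}
v_2^2=\frac1{1-b},\qquad v_1^2=\frac{\beta}{a(1-b)},\qquad v_0^2=\frac{(b+c)(2-a)}{a(1-b)(2+b+3c)}.
\end{equation}
We assume throughout that
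\begin{equation}\label{range}
\Lambda>0,\qquad 0<a<2,\qquad b<1,\qquad b+c>0,\qquad \beta>0 .
\end{equation}
These conditions say that the modes have positive squared speed and energy~\cite{status}, and that there is an aligned de Sitter solution. Its Hubble constant obeys $H^2=2\Lambda/[3(2+b+3c)]$.

Let $\vm$ be the largest mode speed. A hypersurface with conormal $\xi_\mu$ is called \emph{subcritical} if $\vm|\xi_i|<|\xi_0|$ in the aether frame. For a spacelike hypersurface relative to which the aether has boost angle $\th$, this means $\vm\tanh|\th|<1$.

\subsection{Removing one coupling}

Following Foster~\cite{Foster}, set $g'_{\mu\nu}=g_{\mu\nu}-(v_2^2-1)u_\mu u_\nu$ and $u'^\mu=u^\mu/v_2$. Up to a constant factor, the action retains its form, with $(a,b,c,\beta)$ replaced by $(a,0,(b+c)/(1-b),\beta)$ and $\Lambda$ unchanged. Speeds are divided by $v_2$ and $\tanh\th$ is multiplied by $v_2$, so subcriticality is preserved. The frame components of $A,S,\omega$ are rescaled by constants, and $H\tau$ is invariant, where $\tau$ is proper time along the aether.

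We therefore carry out all derivations with $b=0$, so that $v_2=1$. With the abbreviations
\begin{equation}
\kappa=\tfrac23+c,\qquad \gamma=1-\tfrac a2,\qquad w=\tfrac12-\beta,
\end{equation}
we then have $L=R-2\Lambda-cK^2+aA^2-\beta B^2$ and $2\Lambda=9\kappa H^2$.

\subsection{Bianchi type I symmetry}

The fields considered by CJ are
\begin{equation}\label{BI}
ds^2=-dt^2+\sum_iX_i(t)^2(dx^i)^2,\qquad u=\cosh\th\,\partial_t+X_1^{-1}\sinh\th\,\partial_1 .
\end{equation}
A dot denotes $d/dt$. Let $H_i=\dot X_i/X_i$, $H_{2,3}=H_\perp\pm s$, $V=X_1X_2X_3$ and $\Theta=\dot V/V$. Then $K=\Theta\cosh\th+\dot\th\sinh\th$, and the single component of the acceleration is $A=\dot\th\cosh\th+H_1\sinh\th$. The reduced Lagrangian of Ref.~\cite{CJ} is $V(\mathcal K-2\Lambda)$, where
\begin{equation}
\mathcal K=-4H_1H_\perp-2H_\perp^2+2s^2-cK^2+aA^2,
\end{equation}
and the lapse constraint is $\mathcal K=-2\Lambda$. The equations for $\ln X_i$ are thus $(V\partial\mathcal K/\partial H_i)^{\textstyle\cdot}=-4\Lambda V$. In terms of
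\begin{equation}
\Pi=H_1+H_\perp+cK\cosh\th,\qquad q=H_\perp-H_1-aA\sinh\th,
\end{equation}
they read
\begin{equation}\label{mom}
(V\Pi)^{\textstyle\cdot}=2\Lambda V,\qquad (Vq)^{\textstyle\cdot}=(Vs)^{\textstyle\cdot}=0 .
\end{equation}
The quantities $q$ and $s$ are proportional to the shear momenta $p_\pm$ of CJ.

Put $\zeta=\sinh^2\th$, and for any $\xi\ge0$ define
\begin{equation}\label{defs}
y(\xi)=3+2a\xi,\qquad D(\xi)=\frac12+\frac1{2y}+c(1+\xi),\qquad
\Phi(\xi)=\exp\int_0^\xi\frac{a/y-c}{D}\,d\xi',\qquad
\Theta_\xi=\frac{\Pi+q/y(\xi)}{D(\xi)} .
\end{equation}
Evaluating $y$ and $D$ at $\zeta$, we have $2q=\Theta-yH_1-a\dot\zeta$. Using this to eliminate $H_1$ gives
\begin{align}
\Pi&=D\Theta-q/y-\tfrac12(a/y-c)\dot\zeta,\\
\mathcal K&=-D\Theta^2+(a/y-c)\dot\zeta\,\Theta+[3a(1+\zeta)/y-c\zeta]\dot\th^2+2q^2/y+2s^2 .
\end{align}
The first of these is equivalent to
\begin{equation}\label{vol}
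\frac{d}{dt}\ln\frac{V^2}{\Phi(\zeta)}=2\Theta_\zeta .
\end{equation}
Completing the square in the second turns the constraint into
\begin{equation}\label{con}
I\dot\th^2=D\Theta_\zeta^2-\frac{2q^2}{y}-2s^2-2\Lambda,\qquad
I=\frac{a(2+3c)}{yD}\left(\cosh^2\th-v_0^2\sinh^2\th\right).
\end{equation}
The equations of motion are regular wherever $I\ne0$. If $v_0>1$, then $I$ vanishes at the critical angle of CJ, $\tanh\th_0=1/v_0$, that is, at $\zeta_0=1/(v_0^2-1)$. If $v_0\le1$ we set $\zeta_0=\infty$.

\subsection{Equations of motion without symmetry}

As in Ref.~\cite{SBP}, we use an orthonormal frame with $e_0=u$. Its commutators are
\begin{equation}\label{comm}
[e_0,e_i]=A_ie_0-E_{ij}e_j,\qquad [e_i,e_j]=\epsilon_{ijk}(B_ke_0-N_{kl}e_l),
\end{equation}
where $E_{ij}=S_{ij}+\epsilon_{ijk}W_k$. The vector $W$ describes the rotation of the triad along $u$ and can be chosen freely. We take $W=wB$.

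Write $N_{kl}=m_{kl}+\frac13\ell\delta_{kl}+\epsilon_{kli}n_i$, with $m$ symmetric and tracefree. Our unknowns are
\begin{equation}
U=(\eta,A,B,\sigma,m,z,\ell),\qquad \eta=K-3H,\qquad z=n-\tfrac a2A,
\end{equation}
all of which vanish in the aligned de Sitter solution. In coordinates with $e_0=\dt$ and $e_i=p_i\dt+f_i^{\,j}\partial_j$, the first commutator becomes
\begin{equation}\label{frame}
\dt p_i=A_i-E_{ij}p_j,\qquad \dt f_i^{\,k}=-E_{ij}f_j^{\,k}.
\end{equation}
The second equation keeps $f$ invertible. A surface of constant $\tau$ is subcritical when $\vm|p|<1$.

From now on $\nabla$, $\dv$ and $\curl$ without indices are built from the derivatives $e_i$ acting on components, with no connection terms. Angle brackets denote the symmetric tracefree part, and $\curl\sigma$ is the symmetric part of $\epsilon_{ikl}e_k\sigma_{lj}$. The sign $\approx$ means equality up to a homogeneous quadratic polynomial in $U$ with constant coefficients. These quadratic terms are retained in all equations, but we do not need their coefficients.

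The Jacobi identities for (\ref{comm}) are
\begin{equation}
\dt B+2HB\approx\curl A,\qquad \dv B\approx0,\qquad
\dt N_{kl}+HN_{kl}+H\epsilon_{kli}A_i\approx\epsilon_{kij}e_iE_{jl},\qquad e_kN_{kl}\approx HB_l .
\end{equation}
The antisymmetric part and the trace of the third are the vanishing of
\begin{equation}
J_n\approx\dt n+H(n+A)-\tfrac12\dv\sigma+\tfrac13\nabla\eta-\tfrac w2\curl B,\qquad
J_\ell\approx\dt\ell+H\ell-2w\dv B .
\end{equation}
The standard frame expressions for the curvature~\cite{vEU} are
\begin{align}
R_{00}&\approx-\dt K-\tfrac13K^2+\dv A,& G_{00}&\approx2\dv n+\tfrac13K^2,\nonumber\\
R_{0i}&\approx(\dv\sigma-\tfrac23\nabla\eta+\tfrac12\curl B)_i,&
R_{\langle ij\rangle}&\approx(\dt\sigma+3H\sigma+\curl m+\langle\nabla(n-A)\rangle)_{ij}.
\end{align}

To obtain the field equations, add $\lambda(u^\mu u_\mu+1)$ to $L$ and vary $u_\mu$ and $g^{\mu\nu}$. With $F=du$, the aether equation is the vanishing of
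\begin{equation}
-\cA^\nu=\nabla_\mu\bigl(2\beta\omega^{\mu\nu}-2a\,u^{[\mu}A^{\nu]}\bigr)+c\nabla^\nu K+(a-\beta)F^{\nu\mu}A_\mu+\lambda u^\nu .
\end{equation}
We fix $\lambda$ by $u_\nu\cA^\nu=0$, which gives $\lambda\approx c\,\dt K-a\dv A$. The terms $aA^2-\beta B^2$ contain no derivatives of the metric. Hence the Einstein equation $\cE_{\mu\nu}\equiv G_{\mu\nu}+\Lambda g_{\mu\nu}-T_{\mu\nu}=0$ has the source
\begin{equation}
T_{\mu\nu}\approx c(\dt K+\tfrac12K^2)g_{\mu\nu}-2c\,u_{(\mu}\nabla_{\nu)}K-\lambda u_\mu u_\nu .
\end{equation}
Diffeomorphism invariance gives the identity
\begin{equation}\label{noether}
\nabla^\mu\cE_{\mu\nu}+u_\nu\nabla_\mu\cA^\mu-F_{\nu\mu}\cA^\mu=0 .
\end{equation}

Let $r_B$ and $r_m$ be the Jacobi expressions containing $\dt B$ and $\dt m$. Set $\cH=\cE_{00}/2$ and $\cM_i=\cE_{0i}$, and let $\cB$ and $\cN$ be the Jacobi expressions with no $e_0$ derivative. Finally, define
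\[
r_\eta=-\frac{\cE_{00}+\cE_{ii}}{3\kappa},\quad r_A=\frac{\cA}{a},\quad r_\sigma=\cE_{\langle ij\rangle},\quad
r_z=J_n-\tfrac a2r_A+\tfrac12\cM,\quad r_\ell=J_\ell+2w\cB .
\]
The field equations and Jacobi identities together amount to the vanishing of
\begin{align}
r_\eta&\approx(\dt+2H)\eta-\tfrac{2\gamma}{3\kappa}\dv A,&
r_\sigma&\approx(\dt+3H)\sigma+\curl m+\langle\nabla(z-\gamma A)\rangle,\nonumber\\
r_A&\approx(\dt+2H)A-\tfrac ca\nabla\eta+\tfrac\beta a\curl B,&
r_m&\approx(\dt+H)m-\curl\sigma+w\langle\nabla B\rangle,\nonumber\\
r_B&\approx(\dt+2H)B-\curl A,&
r_z&\approx(\dt+H)z+\gamma HA,\qquad r_\ell\approx(\dt+H)\ell,\label{evol}
\end{align}
and of the constraints
\begin{align}
\cH&\approx\dv z+\tfrac32\kappa H\eta,& \cM&\approx\dv\sigma-\kappa\nabla\eta+\tfrac12\curl B,\nonumber\\
\cB&\approx\dv B,& \cN&\approx\dv m+\tfrac13\nabla\ell-\curl(z+\tfrac a2A)-HB .\label{cons}
\end{align}
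The choice $W=wB$ is what removes the spatial derivatives from $r_z$.

\subsection{Symmetric hyperbolic form}

Keep for the moment only the principal parts of (\ref{evol}) and (\ref{cons}), treat the $e_\mu$ as commuting, and let $\simeq$ denote equality up to a spatial divergence. The evolution equations imply
\begin{align}
\tfrac12\dt(\sigma^2+m^2)&\simeq(z-\gamma A)\cdot\dv\sigma+wB\cdot\dv m\nonumber\\
&\simeq(z-\gamma A)\cdot\cM+wB\cdot\cN+\tfrac w3\ell\cB-\kappa\eta\cH\nonumber\\
&\qquad+\tfrac32\kappa^2\eta\,\dt\eta+\tfrac12(\gamma+wa)B\cdot\dt B-\beta z\cdot\curl B,\\
\dt(a\,z\cdot A)&\simeq-c\eta\cH-\beta z\cdot\curl B .
\end{align}
They also imply that the time derivative of the square bracket in
\begin{equation}
U^T\mathsf QU=\sigma^2+m^2-\tfrac32\kappa^2\eta^2-\tfrac12(\gamma+wa)B^2-2a\,z\cdot A
+M\left[\tfrac{3\kappa c}{2\gamma}\eta^2+aA^2+\beta B^2+z^2+\ell^2\right]
\end{equation}
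is a divergence. The symmetric matrix $\mathsf Q$ so defined is positive definite for a large enough constant $M$, by (\ref{range}), and
\begin{equation}\label{defect}
U^T\mathsf Q\,\dt U\simeq(z-\gamma A)\cdot\cM+wB\cdot\cN+\tfrac w3\ell\cB-\tfrac23\eta\cH .
\end{equation}

We cancel the right side by adding constraints to the evolution equations, as Godunov did in magnetohydrodynamics~\cite{Godunov} (see Refs.~\cite{SBP,FG} for related steps in gravity). The \emph{reduced equations} are (\ref{frame}) together with
\begin{equation}\label{reduced}
r_\sigma=r_m=0,\quad r_\eta=\alpha_1\cH,\quad r_A=\alpha_2\cM,\quad r_B=\alpha_3\cN,\quad r_z=\alpha_4\cM,\quad r_\ell=\alpha_5\cB,
\end{equation}
where
\begin{equation}
\alpha_1=\frac{4\gamma}{9\kappa(Mc-\kappa\gamma)},\quad
\alpha_2=\frac{M\gamma-a}{a(M^2-a)},\quad
\alpha_3=\frac{-2w}{2M\beta-\gamma-wa},\quad
\alpha_4=\frac{\gamma-M}{M^2-a},\quad
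\alpha_5=-\frac{w}{3M}.
\end{equation}
Write the principal part of (\ref{reduced}) as $\dt U=\mathsf P^ie_iU$, with constant $\mathsf P^i$. The $\alpha$'s make $U^T\mathsf Q\mathsf P^ie_iU$ a divergence for every $U$, so each $\mathsf Q\mathsf P^i$ is symmetric. The reduced equations are therefore symmetric hyperbolic wherever $\mathsf Q(1-\mathsf P^ip_i)$ is positive.

\subsection{Propagation of the constraints}\label{prop}

In the reduced equations $U$ and the frame are independent. Let $Z_{ij}$ be the vector field by which the second commutator in (\ref{comm}) fails. The first commutator holds by (\ref{frame}). Expanding $[e_0,[e_i,e_j]]+\text{cyclic}=0$ shows that $\dt Z$ is a linear combination of $Z$, the $r$'s and the constraints, all undifferentiated. Let $\doteq$ denote equality up to such a combination, with coefficients depending smoothly on the fields and their derivatives. We claim that
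\begin{align}
\dt\cH&\doteq\dv r_z,&
\dt\cM&\doteq\dv r_\sigma-\nabla(\tfrac23\cH+\kappa r_\eta)-\tfrac12\curl(\cN-r_B),\nonumber\\
\dt\cB&\doteq\dv r_B,&
\dt\cN&\doteq\dv r_m+\tfrac13\nabla(r_\ell-2w\cB)+\curl(\tfrac12\cM-r_z-\tfrac a2r_A).\label{sub}
\end{align}

To see this, substitute (\ref{evol}) and (\ref{cons}). For commuting derivatives, $\dv\curl\sigma=\frac12\curl\dv\sigma$ and $\dv\langle\nabla A\rangle=\frac23\nabla\dv A-\frac12\curl\curl A$. These identities show that second derivatives of $U$ survive only as commutators. The difference of the two sides of (\ref{sub}) is thus a term linear in $Z$ plus a polynomial $P(U,e_\mu U)$ that is affine in $e_\mu U$. The expressions (\ref{evol}) and (\ref{cons}) are also affine in $e_\mu U$, with constant, linearly independent principal parts. So it suffices to show that $P=0$ for any values of $(U,e_\mu U)$ at which they all vanish.

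Such values satisfy the Jacobi identities. By the Poincar\'e lemma, applied to the Taylor expansion of a coframe, they are attained at a point by the commutator functions of an actual frame. A rotation of the triad that is trivial to second order at that point makes $W=wB$ hold nearby. For this frame $Z,r_B,r_m,J_n,J_\ell,\cB,\cN$ vanish identically. Both sides of each equation in the second line of (\ref{sub}) then vanish. The first line reduces to the differentiated terms of (\ref{noether}), whose remaining terms vanish at the point. Hence $P=0$, which proves the claim.

For a solution of the reduced equations, (\ref{sub}) becomes
\begin{align}
\dt\cH&\doteq\alpha_4\dv\cM,&
\dt\cM&\doteq-(\tfrac23+\kappa\alpha_1)\nabla\cH-\tfrac12(1-\alpha_3)\curl\cN,\nonumber\\
\dt\cB&\doteq\alpha_3\dv\cN,&
\dt\cN&\doteq-\tfrac13(2w-\alpha_5)\nabla\cB+(\tfrac12-\alpha_4-\tfrac a2\alpha_2)\curl\cM .\label{sub2}
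\end{align}
The variables are coupled in the chain $\cH$--$\cM$--$\cN$--$\cB$. For large $M$, the two coefficients of the first link are negative, and the two curl coefficients have opposite signs. Those of the last link both have the sign of $-w$, or both vanish. Positive constant weights therefore symmetrize (\ref{sub2}). Its characteristic speeds tend to $0$ or $\pm\frac12$ as $M\to\infty$, and we fix $M$ so large that they are less than unity.

This also bounds the speeds of the reduced equations. A plane wave solution of their principal part that violates the constraints has one of the speeds of (\ref{sub2}). One that satisfies them solves the principal part of (\ref{evol}). That system is block triangular, with speeds $0$ for $(z,\ell)$; $0,\pm v_0,\pm v_1$ for $(\eta,A,B)$; and $0,\pm\frac12,\pm1$ for $(\sigma,m)$. Thus $\mathsf Q(1-\mathsf P^ip_i)$ is positive whenever $\vm|p|<1$.

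By \emph{initial data} we mean the values on a hypersurface of $g$, $u$ and their first derivatives, for smooth fields that satisfy the field equations at the points of that hypersurface.\footnote{On a subcritical hypersurface this amounts to the usual four constraints. The coefficient matrix of the second transverse derivatives is symmetric, and off the mode cones its kernel consists of the four gauge directions~\cite{JM04}.} With a Gram--Schmidt choice of triad, these values determine $(U,p,f)$ smoothly, and $Z$ and (\ref{cons}) vanish initially. Since the latter quantities obey a homogeneous linear symmetric hyperbolic system, they remain zero. We have shown:

\emph{For all couplings (\ref{range}), the reduced equations are symmetric hyperbolic on every subcritical hypersurface, and they evolve initial data into solutions of Einstein-aether theory.}

We may thus use the standard theory of such systems~\cite{Kato,Taylor}. Smooth solutions exist locally and are unique in regions with subcritical, outgoing lateral boundary. They can be continued as long as their $C^1$ norm stays bounded and the symmetrizer stays uniformly positive.

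\section{Homogeneous solutions}\label{hom}

\subsection{A barrier for the tilt}

We return to (\ref{BI}) and ask whether $\zeta$ can reach a fixed level $\xi$. Define
\begin{equation}\label{G}
G(\xi,t)=V^2\left[D(\xi)\Theta_\xi^2-\frac{2q^2}{y(\xi)}-2s^2-2\Lambda\frac{\Phi(\xi)}{\Phi(\zeta)}\right].
\end{equation}
By the constraint (\ref{con}),
\begin{equation}\label{Gcon}
G(\zeta(t),t)=V^2I\dot\th^2 .
\end{equation}
A level $\xi<\zeta_0$ is therefore inaccessible while $G(\xi,t)<0$. Equations (\ref{mom}) and (\ref{vol}) give, at fixed $\xi$,
\begin{equation}\label{Gdot}
\partial_tG=4\Lambda V^2\Phi(\xi)\left[\frac{\Theta_\xi}{\Phi(\xi)}-\frac{\Theta_\zeta}{\Phi(\zeta)}\right].
\end{equation}
From (\ref{defs}) we have $(D\Phi)'=a(y-1)\Phi/y^2$, and hence
\begin{equation}\label{chi}
\frac{\partial}{\partial\xi}\frac{\Theta_\xi}{\Phi(\xi)}=-\frac{2a\,\chi(\xi)}{y^2D^2\Phi},\qquad
\chi(\xi)=(1+a\xi)\Pi+(1+c+c\xi)q .
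\end{equation}
Note that $\chi$ is affine in $\xi$, and that $V\chi(\xi)$ increases with time by (\ref{mom}).

Suppose that at $t=0$ there is a level $\xi$ for which
\begin{equation}\label{crit}
\zeta<\xi<\zeta_0,\qquad \Theta_\zeta>0,\qquad \chi(0)\ge0,\qquad \chi(\xi)\ge0,\qquad G(\xi,0)<0 .
\end{equation}
Then $\chi\ge0$ on $[0,\xi]$ at all later times. By (\ref{Gdot}) and (\ref{chi}), $G(\xi,t)$ cannot increase while $\zeta\le\xi$. It stays negative, so $\zeta$ never reaches $\xi$.

We shall also need the force at a turning point. Differentiate (\ref{Gcon}) along a solution, use $\partial_tG=0$ at $\xi=\zeta$, and divide by $\dot\th$. By continuity in the data the result extends to $\dot\th=0$, where it reads
\begin{equation}\label{force}
2I\ddot\th=-\mathcal F\sinh2\th,\qquad \mathcal F=-V^{-2}\partial_\xi G\big|_{\xi=\zeta}.
\end{equation}
At such a point $\Theta_\zeta=\Theta$, $2q=\Theta-yH_1$ and $2\Lambda=D\Theta^2-2q^2/y-2s^2$. These relations give
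\begin{equation}\label{F}
\mathcal F=c\Theta^2-aH_1^2-\frac{2\Lambda(c-a/y)}{D}
=\frac{4aH_\perp^2}{y-1}+\frac{4(c-a-ac)q^2}{y(y-1)D}+\frac{2(c-a/y)s^2}{D}.
\end{equation}

\subsection{Late times}

Assume (\ref{crit}). Since $\zeta<\xi$, the coefficient $I$ is bounded below by a positive constant. By (\ref{con}), $D\Theta_\zeta^2\ge2\Lambda$, so $\Theta_\zeta$ is also bounded below by a positive constant. Then (\ref{vol}) shows that $V$ grows at least exponentially, and $q$ and $s$ decay exponentially. The inequality $G(\xi,t)<0$ bounds $\Pi$, and (\ref{con}) in turn bounds $\dot\th$. The variables $(\th,\dot\th,\Pi,q,s)$ thus stay in a compact set on which their equations are regular and autonomous. The solution exists for all $t>0$.

Equations (\ref{mom}), (\ref{vol}) and (\ref{con}) give
\begin{equation}\label{diss}
\frac d{dt}\bigl(\Pi\sqrt{\Phi(\zeta)}\bigr)=\sqrt\Phi\,(2\Lambda-\Pi\Theta_\zeta)
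=-\sqrt\Phi\left[I\dot\th^2+2s^2+\frac{q(2q-\Theta_\zeta)}{y}\right].
\end{equation}
It follows that $\int^\infty\dot\th^2dt$ is finite. Since $\ddot\th$ is bounded, $\dot\th\to0$. The limit set of the orbit is invariant and lies in $\dot\th=q=s=0$. There $H_\perp=(y-1)\Theta/2y>0$, so $\mathcal F>0$, and (\ref{force}) requires $\th=0$. This proves the criterion:

\emph{If the initial data satisfy (\ref{crit}), then the solution exists for all future time with $\sinh^2\th<\xi$. It aligns, in the sense that $\th,\dot\th\to0$ and $H_i\to H$.}

\subsection{$\dot\th=0$ initial data}\label{rest}

Let the aether start from rest with $\zeta<\zeta_0$, $\Theta>0$ and $H_\perp>0$, and let $v_0\ge1$. The last condition is equivalent to $c\ge a+2ac$, so (\ref{F}) gives $\mathcal F>0$. Since $G(\zeta,0)=0$, we have $G(\xi,0)<0$ for $\xi$ slightly above $\zeta$.

At rest, $\chi(\zeta)=yDH_\perp>0$. If $q\le0$, the identity
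\begin{equation}
(1+a\zeta)\chi(0)=\chi(\zeta)-\zeta q(c-a-ac)
\end{equation}
shows that $\chi(0)>0$. If $q>0$, then $\chi(0)>\Pi+q/y=D\Theta>0$. So (\ref{crit}) holds for every $\xi$ slightly above $\zeta$. The conditions $\dot\th=0$, $\Theta>0$ and $H_\perp>0$ are together invariant under the field redefinition, and we can state the result for general $b$:

\emph{Let $v_0\ge v_2$. Suppose that at some instant $\dot\th=0$, the volume and the transverse area $X_2X_3$ are increasing, and $v_0\tanh|\th|<1$. Then $|\th|$ never again exceeds its value at that instant, and the aether aligns.}

The shear may be arbitrarily large compared with $\sqrt\Lambda$. If $q=s=0$, the condition $v_0\ge1$ was not needed. In that case the conclusion holds for all couplings (\ref{range}) whenever $\max(v_0,v_2)\tanh|\th|<1$.

The bound on the angle is sharp. Take $b=0$, $v_0>1$ and data as above, but with $\zeta>\zeta_0$. Assume $a\Pi+cq\ge0$, which is automatic for $q=0$. For $\xi$ slightly below the initial $\zeta$ we have $G(\xi,0)>0$, and $\chi>0$ on $[\xi,\infty)$ for $t\ge0$. By (\ref{Gdot}), $G(\xi,t)$ cannot decrease while $\zeta\ge\xi$. Reaching $\xi$ would require $G\le0$, since $I<0$ there. Hence $|\th|$ never falls below its initial value for as long as the solution exists.

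\subsection{$\th=0$ initial data}

Now let $v_0>1$, and start an isotropically expanding universe with $\th=q=s=0$ and $\dot\th>0$. The function $\Gamma(\xi)=[D(\xi)\Phi(\xi)/D(0)]^{1/2}$ increases from $\Gamma(0)=1$. Define
\begin{equation}
\sinh\psi=\sqrt{\frac{I}{2\Lambda}}\,\dot\th,\qquad \cosh\psi_*=\Gamma(\zeta_0),\qquad
\Delta=\int_0^{\th_0}\sqrt{I/D}\,d\th .
\end{equation}
The constraint gives $\Pi=\sqrt{2\Lambda D}\cosh\psi$, and the initial value $\psi_0$ obeys $\sinh\psi_0=\sqrt{a/2\Lambda}\,\dot\th$. The criterion (\ref{crit}) reduces to $\cosh\psi_0<\Gamma(\xi)$, which holds for some $\xi<\zeta_0$ if $\psi_0<\psi_*$.

For a bound in the other direction, put $\cosh\varphi=\Gamma(\zeta)\cosh\psi$. While $\dot\th>0$, Eq.~(\ref{diss}) gives
\begin{equation}
\frac{d\varphi}{d\th}=-\sqrt{\frac ID}\,\frac{\Gamma\sinh\psi}{\sinh\varphi}\ge-\sqrt{\frac ID}.
\end{equation}
If $\psi_0>\psi_*+\Delta$, then $\cosh\psi\ge\cosh(\psi_0-\Delta)/\cosh\psi_*>1$ throughout. So $\th$ reaches $\th_0$ in finite time, with $\dot\th\to\infty$ and $\Pi$ bounded. The scalar
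\begin{equation}
K=\Theta_\zeta\cosh\th+\frac{2+a+2a\zeta}{yD}\,\dot\th\sinh\th
\end{equation}
then diverges. Thus \emph{the aether aligns if $\psi_0<\psi_*$, and its expansion blows up in finite time if $\psi_0>\psi_*+\Delta$.}

\section{Generic behavior}

We now drop all symmetry. Fix a solution of the form (\ref{BI}) that aligns and whose homogeneous slices remain subcritical. Any data satisfying (\ref{crit}) with a subcritical level $\xi$ will do. In particular, so will the data released from rest in Sec.~\ref{rest} with $\vm\tanh|\th|<1$. The spin-1 speed enters here because the perturbations may have twist.

We work in a bounded region, using the fact that signals cover only a finite comoving distance, as Ringstr\"om does~\cite{Ringstrom}. We let high derivatives grow at a rate independent of their order and control low derivatives by interpolation. That device comes from work on stable big bang formation~\cite{FRS}.

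\subsection{The initial stage}

For the homogeneous solution, $(U,p,f)$ depend on $\tau$ alone, $|p|=\tanh|\th|$, and $(U,p)\to0$. Let $\epsilon>0$, to be fixed below. Choose $T$ so that $(U,p)$ is as small as we please at $\tau=T$, and change the spatial coordinates linearly so that $f(T)$ is the identity. Use units with $H=1$.

Consider the truncated cone $|x|\le1+2\vm+v(T-\tau)$, $0\le\tau\le T$. For large $v$ its lateral boundary is subcritical for all nearby fields. Let $\|\cdot\|_r$ be the $L^2$ Sobolev norm of order $r$. By Cauchy stability for symmetric hyperbolic systems~\cite{Kato}, data on the base that are close enough to the homogeneous data in this norm have a development on the whole cone.

Reset the clock so that the top of the cone is at $\tau=0$, and define
\begin{equation}
\Psi=(U,\,p,\,e^\tau f-1).
\end{equation}
For any given large $r$, we can thus arrange that $\|\Psi\|_r\le\epsilon$ at $\tau=0$.

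\subsection{Growth of high derivatives}

For $\tau\ge0$ all norms are taken over the ball $|x|\le1+2\vm e^{-\tau}$. Its radius is bounded above and below, so the Sobolev, interpolation and Moser inequalities hold with constants independent of $\tau$. The reduced equations take the form
\begin{equation}\label{Psi}
\dt\Psi=e^{-\tau}\mathsf B^j(\Psi)\partial_j\Psi+\mathsf L\Psi+O(\Psi^2).
\end{equation}
Here $\mathsf L$ is constant, and the last term is a smooth function of $\Psi$ alone. The matrices $\mathsf B^j$ are symmetrized by $\mathsf S=\mathsf Q(1-\mathsf P^ip_i)\oplus1$. For small $\Psi$ the boundary of the ball moves inward faster than every characteristic. It is therefore subcritical, and its contribution to the energy estimate is nonpositive.

Suppose that $\|\Psi\|_{C^3}\le\delta$ on some interval of time beginning at $\tau=0$, and let
\[
E_r=\sum_{|\alpha|\le r}\int(\partial^\alpha\Psi)^T\mathsf S\,\partial^\alpha\Psi\,d^3x .
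\]
Differentiate (\ref{Psi}) and integrate by parts. The commutators $[\partial^\alpha,\mathsf B^j]\partial_j\Psi$, the derivatives of $\mathsf S$ and $\mathsf B^j$, and the nonlinear term contribute at most $C_r\|\Psi\|_{C^1}E_r$ to $dE_r/d\tau$, by the Moser inequalities~\cite{Taylor}. The matrix $\mathsf L$ commutes with $\partial^\alpha$. It contributes at most $(2\rho-1)E_r$, for a constant $\rho\ge1$ that depends on the couplings but \emph{not} on $r$.

Fix an integer $r\ge24\rho$, and take $\delta$ so small that $C_r\delta\le1$. Then $\|\Psi\|_r\le C\epsilon e^{\rho\tau}$. Here and below $C$ is independent of $\tau$, $\delta$ and $\epsilon$. Sobolev embedding and interpolation give
\begin{equation}\label{interp}
\|\Psi\|_{C^4}\le C\|\Psi\|_6\le C\|\Psi\|_0^{1-6/r}\|\Psi\|_r^{6/r}\le C\epsilon^{6/r}e^{\tau/4}.
\end{equation}

\subsection{Decay}

By Sec.~\ref{prop} the constraints hold, so all the expressions (\ref{evol}) vanish. Together with (\ref{frame}), they give for $Y=(U,p)$
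\begin{equation}\label{Y}
\dt Y+\mathsf DY=O(Y^2)+e^{-\tau}\mathsf C^j(\Psi)\partial_jU,
\end{equation}
with smooth $\mathsf C^j$. The matrix $\mathsf D$ has diagonal entries $3$ on $\sigma$, $2$ on $(\eta,A,B)$, and $1$ on $(m,z,\ell,p)$. Its only other entries feed $A$ into the equations for $z$ and $p$. Hence $|e^{-\mathsf D\tau}|\le Ce^{-\tau}$.

We integrate (\ref{Y}) and its first three spatial derivatives at fixed $x$, using (\ref{interp}) for the last term. The result is
\begin{equation}
e^\tau\|Y\|_{C^3}\le C\epsilon+C\int_0^\tau\left(\delta\,e^{\tau'}\|Y\|_{C^3}+\epsilon^{6/r}e^{\tau'/4}\right)d\tau'.
\end{equation}
Fix $\delta$ so that also $C\delta\le\frac18$. Gronwall's inequality then yields
\begin{equation}\label{decay}
\|Y\|_{C^3}\le C\epsilon^{6/r}e^{-3\tau/4}.
\end{equation}
By (\ref{frame}), $\dt(e^\tau f)$ is bilinear in $U$ and $e^\tau f$, so $\|e^\tau f-1\|_{C^3}\le C\epsilon^{6/r}$ as well. Choosing $\epsilon$ small improves the assumed bound to $\|\Psi\|_{C^3}\le\delta/2$. By the continuation criterion, the solution exists and obeys (\ref{decay}) for all $\tau\ge0$.

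The rate can now be improved. By (\ref{decay}), the right side of (\ref{Y}) is $O(e^{-3\tau/2})$ in $C^2$, so $Y=O(e^{-\tau})$ in $C^2$. The right side is then $O(e^{-2\tau})$ in $C^1$. This gives $\sigma=O(e^{-2\tau})$ and $(\eta,A,B)=O((1+\tau)e^{-2\tau})$ in $C^1$.

The equations for $\eta,A,B$ differentiate only those variables. They are also tensorial, so $N_{kl}$ occurs in them only as a connection coefficient multiplying $A$ or $B$. Every quadratic term in them thus has a factor from $(\eta,A,B,\sigma)$, and
\[
(\dt+2)(\eta,A,B)=O\bigl((1+\tau)e^{-3\tau}\bigr).
\]
It follows that $\eta,A,B,\sigma$ and their first frame derivatives are all $O(e^{-2\tau})$.

These quantities control the curvature. They determine the Ricci tensor through the field equations, and $R_{\mu\nu\rho\lambda}u^\lambda$ through the Ricci identity. In four dimensions those two tensors determine the Riemann tensor. The same reasoning applies to the original metric when $b\ne0$. This establishes our main result:

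\emph{Assume (\ref{range}), and take any Bianchi type I solution (\ref{BI}) that remains subcritical and aligns. There are an integer $r$, depending only on the couplings, and bounded open sets $\Omega'\subset\Omega$ in its initial slice, with the following property. All initial data on $\Omega$ that are sufficiently close to the homogeneous data in the Sobolev norm of order $r$ have a development in which the aether worldlines through $\Omega'$ extend to infinite proper time. Uniformly on these worldlines, in aether frame components,}
\begin{equation}\label{main}
\nabla_\mu u_\nu=H(g_{\mu\nu}+u_\mu u_\nu)+O(e^{-2H\tau}),\qquad
R_{\mu\nu\rho\lambda}=H^2(g_{\mu\rho}g_{\nu\lambda}-g_{\mu\lambda}g_{\nu\rho})+O(e^{-2H\tau}).
\end{equation}

Here $\Omega$ is the base of the cone and $\Omega'$ is the unit ball. The exponent agrees with linear theory: the homogeneous tilt has modes $e^{-Ht}$ and $e^{-2Ht}$~\cite{KS,CJ}, and the slower one cancels in the linearized acceleration $\dot\th+H\th$. Nothing is assumed outside $\Omega$, so distant regions may be close to different homogeneous solutions.

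If the spatial sections are tori, finitely many translates of $\Omega'$ cover them. The local developments join by uniqueness, and (\ref{main}) holds everywhere. The spacetime is then future causally geodesically complete. Indeed, let a causal geodesic have affine tangent $k^\mu$ and energy $\varpi=-u_\mu k^\mu$. Equation (\ref{main}) gives $k^\mu\nabla_\mu\varpi\le Ce^{-2H\tau}\varpi^2$, while $k^\mu\nabla_\mu\tau=\varpi(1+o(1))$. So $\varpi$ stays bounded, and infinite $\tau$ requires infinite affine parameter.

\subsection{Physically viable couplings}

After GW170817 the allowed couplings have $|b|\lesssim10^{-15}$, $0<a\lesssim2.5\times10^{-5}$ and $a\lesssim c\lesssim0.1$, with no mode appreciably slower than light~\cite{OMW}. We take $b=0$ and $v_0,v_1\ge1$. Then (\ref{range}) and the hypothesis $v_0\ge v_2$ of Sec.~\ref{rest} both hold.

In the limit $a,c\to0$ at fixed $v_0>1$, the leading terms are $\psi_0=\sqrt{a/6}\,\dot\th/H$ and $\psi_*=\sqrt{a\zeta_0/3}$, while $\Delta\le\frac\pi4\sqrt{3a\zeta_0/2}$. For $\th=0$ data the passage from alignment to blowup therefore occurs within the range
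\begin{equation}
\frac{\sqrt2}{\sqrt{v_0^2-1}}\le\frac{\dot\th}{H}\le\frac{\sqrt2+3\pi/4}{\sqrt{v_0^2-1}} .
\end{equation}
The size of the basin varies greatly over the region allowed in Ref.~\cite{OMW}. For $(a,c)=(10^{-5},1.01\times10^{-5})$ we have $\th_0\simeq3$, and $\th=0$ data align for $\dot\th$ up to about $14H$. For $(a,c)=(10^{-7},10^{-3})$ we have $\th_0\simeq0.01$, and $\dot\th=0.04H$ already leads to a singularity.

\section{Conclusion}

We asked how much misalignment a cosmological constant can remove, and whether homogeneity is needed for it to do so. In Bianchi type I, Eq.~(\ref{crit}) gives an explicit region of attraction that allows for both shear momenta. For an aether released from rest with $v_0\ge v_2$, in a universe whose volume and transverse area are growing, this region extends all the way to the spin-0 critical angle, and that bound cannot be increased. Homogeneity is not needed: alignment from below the critical angles persists under small perturbations of every kind, including twist and tilt off the principal axis.

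Some questions remain open. For general homogeneous data (\ref{crit}) is only a sufficient condition, and we have not computed the allowed size of the inhomogeneities. We have not shown that the singular solutions survive inhomogeneous perturbations. Finally, while Sec.~\ref{hom} applies also to Ho\v{r}ava gravity, the inhomogeneous result is specific to Einstein-aether theory. Ho\v{r}ava gravity has an instantaneous mode, so it would require an argument that does not rely on a finite propagation speed.

\end{document}
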